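# Fixed slopes and matings of Thurston maps with four postcritical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parry bounded the number of fixed points of the slope function of a degree $d$ Thurston map with four postcritical points by a quantity that is at least $e^{(1+o(1))d}$. He also constructed rational maps with $\lceil d/2\rceil$ mating equators. We show that the true maximum is $\exp(d^{1/2+o(1)})$ in both problems. For rational maps we identify it, up to a polynomial factor, with an extremal quantity for sums of unit fractions. We also improve Parry's Lipschitz inequality by a uniform gap of optimal order.

## 1. Introduction

### Setting

Let $T=\mathbb R^2/2\mathbb Z^2$, let $\pi:T\to S^2=T/\{\pm1\}$ be the quotient map, and let $P=\pi(\mathbb Z^2)$. A simple closed curve in $S^2\setminus P$ is *essential* if it has two points of $P$ on each side. Essential curves are classified up to isotopy by their slopes $s=p/q\in\overline{\mathbb Q}=\mathbb Q\cup\{\infty\}$. Write $w_s=(q,p)$ in lowest terms with $q>0$, and $w_\infty=(0,1)$. Put $\iota(s,t)=|\det(w_s,w_t)|$.

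Let $\mathcal T_d$ be the set of Thurston maps of degree $d$ with postcritical set $P$ and hyperbolic orbifold. Let $f\in\mathcal T_d$, and let $\gamma$ have slope $s$. The essential components of $f^{-1}(\gamma)$ have a common slope $\mu(s)$. If there are none, we write $\mu(s)=\odot$. If they cover $\gamma$ with degrees $n_1,\dots,n_m$, the *multiplier* of $s$ is $\rho_s=\sum 1/n_i$.

Let $\operatorname{Fix}(f)=\{s\in\overline{\mathbb Q}:\mu(s)=s\}$. By Thurston's theorem [DH], $f$ is equivalent to a rational map if and only if $\rho_s<1$ for all $s\in\operatorname{Fix}(f)$.

An essential curve $\gamma$ is an *equator* if $f^{-1}(\gamma)$ is connected and, with the orientation induced by $f$, isotopic to $\gamma$ rel $P$. We count equators up to isotopy. Each equator exhibits a rational map as equivalent to a formal mating of two polynomials, and as a topological mating if the map is hyperbolic [Me, Theorems 4.2 and 4.8]. Define

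- $N(d)$: the maximum of $|\operatorname{Fix}(f)|$ over maps in $\mathcal T_d$ equivalent to rational maps;
- $M(d)$: the maximum number of equators over maps in $\mathcal T_d$ equivalent to hyperbolic rational maps.

We also use two arithmetic functions, with maxima taken over finite lists of positive integers:
$$g(d)=\max\Big\{\operatorname{lcm}(n_i):\sum n_i\le d\Big\},$$
$$\Delta(d)=\max\Big\{\Big(1-\sum\frac1{n_i}\Big)^{-1}:\ \sum n_i\le d,\ \sum\frac1{n_i}<1\Big\}.$$
Clearly $\Delta(d)\le g(d)$. Landau [La] proved that $\log g(d)\sim\sqrt{d\log d}$. Throughout, $c$ and $C$ denote positive absolute constants.

### Previous results

Let $G_f$ be the group of mapping classes of $(S^2,P)$ that lift under $f$. Let $C_f$ be the number of its orbits on slopes, and let $D_f=2\operatorname{lcm}(1,\dots,d)=e^{(1+o(1))d}$. Parry [Pa] proved the following.

- **Theorem 10.1.** If no fixed slope has multiplier 1, then $|\operatorname{Fix}(f)|\le C_fD_fE_f$, where $E_f\in\{1,2,3\}$. If a fixed slope has multiplier 1, its stabilizer in $G_f$ acts on $\operatorname{Fix}(f)$ with at most $C_fD_f$ orbits.
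- **Theorem 11.1.** For each $d\ge4$ there is a rational map in $\mathcal T_d$ with at least $\lceil d/2\rceil$ equators. It is a NET map, meaning that all its critical points are simple.
- **Theorem 5.3.** If $s\ne t$ and $\mu(s),\mu(t)\ne\odot$, then $\rho_s\rho_t\,\iota(\mu(s),\mu(t))^2<\iota(s,t)^2$.

To my knowledge these are the best previous bounds for $\mathcal T_d$. Parry's proof allows $D_f$ to be replaced by $2g(d)$, but the factor $C_f$ remains, and I know of no subexponential bound for it.

Bartholdi, Dudko and Pilgrim [BDP] have since proved that rational maps in $\mathcal T_d$ have a finite global curve attractor. Their proof gives no bound on its size. Floyd, Parry and Pilgrim [FPP2] bounded the heights of fixed slopes of NET maps in terms of a contraction constant that they could not estimate. Rees [Re] found quadratic maps that are matings in arbitrarily many ways, with postcritical sets of unbounded size.

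### New results

**Theorem 1.** Let $f\in\mathcal T_d$.

(a) Suppose that no fixed slope has multiplier 1. Let $\kappa$ be the largest of $1$ and the numbers $|1-\rho_s|^{-1}$ for $s\in\operatorname{Fix}(f)$. Then
$$|\operatorname{Fix}(f)|\le Cd^4\kappa\le Cd^4g(d)=\exp\big((1+o(1))\sqrt{d\log d}\big).$$

(b) If a fixed slope has multiplier 1, its stabilizer in $G_f$ has at most $Cd^3g(d)$ orbits on $\operatorname{Fix}(f)$. There are such maps with $g(d)^{1-o(1)}$ orbits.

**Theorem 2.** For $d\ge10$,
$$\frac{c\,\Delta(d)}{\log d}\le M(d)\le N(d)\le Cd^4\Delta(d).$$
For all large $d$,
$$\frac{\sqrt{d/\log d}}{\log\log d}\le\log M(d)\le\log N(d)\le(1+o(1))\sqrt{d\log d}.$$
In particular, $M(d)$ and $N(d)$ are both $\exp(d^{1/2+o(1)})$.

For example, there is a hyperbolic rational map of degree 55 with four postcritical points and at least 504 equators. Since fixed slopes belong to the global curve attractor, Theorem 2 also shows that the attractor's size has no polynomial bound in the degree.

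**Theorem 3.** Let $f\in\mathcal T_d$.

(a) If $\mu(s),\mu(t)\ne\odot$, then
$$\rho_s\rho_t\,\iota(\mu(s),\mu(t))^2\le\Big(1-\frac1{64d}\Big)\iota(s,t)^2.$$
For $d\ge3$ the factor cannot be taken below $1-1/d$, even for NET maps.

(b) Over any compact subset $\mathcal K$ of moduli space, Thurston's pullback map satisfies $\|D\sigma_f\|\le1-c_{\mathcal K}/d^2$ in the Teichmüller metric. Here $c_{\mathcal K}>0$ depends only on $\mathcal K$.

Part (b) supplies the estimate that was missing in [FPP2].

A factor $\log d\,\log\log d$ remains between our bounds for $\log N(d)$. By Theorem 2, closing it is a purely arithmetic question about $\Delta(d)$. For NET maps, Parry's argument and the index bound of [FPP1, Proposition 3.4] already give a polynomial bound on $|\operatorname{Fix}(f)|$ in case (a), and Theorem 1 does not improve it. So the examples in Theorem 2 necessarily lie outside that class.

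### Standard facts

Conjugating $f$ by an element of $\mathrm{SL}_2(\mathbb Z)$ will be called *changing the marking*.

Each slope $t$ has two straight *core arcs*, which join the points of $P$ in pairs. A curve of slope $s$ meets such an arc in at least $\iota(s,t)$ points, and it meets a curve of slope $t$ in at least $2\iota(s,t)$ points. Straight curves attain these bounds.

Let $\tau$ be the Dehn twist about a curve of fixed slope $s$. Let $L$ be the least common multiple of the degrees of all components of the curve's preimage. Then $\tau^L$ lifts to the map that twists $L/n$ times about each component of degree $n$. Hence $\tau^L\in G_f$ and
$$\mu\circ\tau^L=\tau^{L\rho_s}\circ\mu.\tag{1}$$

## 2. An inner product formula

In Sections 2–4 we fix $f\in\mathcal T_d$.

Let $Y$ be the torus $T$ with the singular flat structure pulled back by $f\circ\pi$. It is tiled by $4d$ unit squares, and $H_1(Y)=2\mathbb Z^2$. Put
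$$Z=\{(z,z')\in Y\times T:\ f(\pi z)=\pi z'\notin P\}.$$
The second projection is a covering of $T\setminus\pi^{-1}(P)$ of degree $2d$. It gives $Z$ local coordinates $(x,y)$, defined up to translation, and a tiling by $8d$ unit squares with their vertices removed.

The first projection is a double covering of $Y$ minus its vertices. Its deck involution $J(z,z')=(z,-z')$ negates $dx$ and $dy$. A function $F$ on $Z$ is *odd* if $F\circ J=-F$. We use the inner product
$$\langle F,F'\rangle=\frac18\int_ZFF'\,dx\,dy.$$

**Lemma 4.** $Z$ is connected.

*Proof.* Otherwise the first projection has a section. This gives a branched covering $\tilde f:T\to T$ with $\pi\tilde f=f\pi$, which is unbranched by Riemann–Hurwitz. Then all local degrees of all iterates of $f$ divide 2. So the orbifold of $f$ has signature $(2,2,2,2)$ and is not hyperbolic. ∎

The complement in $S^2$ of the two core arcs of slope $s$ is an annulus. We call the components of its preimages in $Y$ and $Z$ the *cylinders* of slope $s$. Above each cylinder of $Y$ lie two cylinders of $Z$, exchanged by $J$.

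Let $\gamma$ be a straight curve of slope $s$. Above an essential component of $f^{-1}(\gamma)$ of degree $n$ lie two cylinders of $Y$, which we call *essential*. Each has area $2n$ and core of class $\pm2w_{\mu(s)}$. All other cylinders of $Y$ have null-homotopic cores.

Suppose $\mu(s)\ne\odot$. Define an odd function $e_s$ on $Z$ as follows. On a cylinder above an essential component of degree $n$, orient the core by $w_s$. Set $e_s=\pm1/n$ according as the core projects to the class $\pm2w_{\mu(s)}$. On all other cylinders set $e_s=0$. A cylinder of $Z$ is *positive* if $e_s>0$ on it.

**Lemma 5.** If $\mu(s),\mu(t)\neq\odot$, then $\|e_s\|^2=\rho_s$ and
$$\langle e_s,e_t\rangle\det(w_s,w_t)=\rho_s\rho_t\det(w_{\mu(s)},w_{\mu(t)}).\tag{2}$$

*Proof.* An essential component of degree $n$ contributes $\frac18\cdot4\cdot2n\cdot n^{-2}=1/n$ to $\|e_s\|^2$.

Let $\omega_s=\det(w_s,\cdot)=q\,dy-p\,dx$. The form $e_s\omega_s$ is $J$-invariant, so it descends to a form $\eta_s$ on $Y$. Orient the essential cores in the class $2w_{\mu(s)}$. On an essential cylinder of degree $n$, the form $\eta_s$ is the differential of a transverse coordinate that increases by $1/n$ from right to left. Elsewhere it vanishes.

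Thus $\eta_s$ is locally the differential of a continuous piecewise affine function, and Stokes' theorem applies to it. Counting crossings of the essential cylinders gives
$$[\eta_s]=\rho_s[\omega_{\mu(s)}]\quad\text{in }H^1(Y;\mathbb R)=H^1(T;\mathbb R).\tag{3}$$
Since $T$ has area 4, we get $\int_Y\eta_s\wedge\eta_t=4\rho_s\rho_t\det(w_{\mu(s)},w_{\mu(t)})$. Computed on the double cover $Z$, the same integral is $4\langle e_s,e_t\rangle\det(w_s,w_t)$. ∎

For a fixed slope $s$, put $E_s=e_s/\rho_s$. For distinct fixed slopes $s$ and $t$ we obtain
$$|E_s|\le1,\qquad\|E_s\|^2=1/\rho_s\le d,\qquad\langle E_s,E_t\rangle=1.$$
Consequently, for real coefficients $c_s$,
$$\sum c_s=0\quad\Longrightarrow\quad\Big\|\sum c_sE_s\Big\|^2=\sum c_s^2\Big(\frac1{\rho_s}-1\Big)\le d\sum c_s^2.\tag{4}$$
These formulas were suggested by the Cowen–Pommerenke inequalities for boundary fixed points of holomorphic maps [CP].

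We also need Nečas's inequality [GR, Chapter I, §2]. On a bounded connected Lipschitz domain $\Omega$, every $F\in L^2(\Omega)$ with mean $F_\Omega$ satisfies
$$\|F-F_\Omega\|_{L^2(\Omega)}\le C_\Omega\|\nabla F\|_{H^{-1}(\Omega)}.$$
We use it only for a $1\times2$ rectangle.

**Lemma 6.** Let $F\in L^2(Z)$ be odd. Suppose that $\partial_xF=\operatorname{div}R_1$ and $\partial_yF=\operatorname{div}R_2$ as distributions, where $R_1,R_2$ are vector fields of $L^2$ norm at most $\varepsilon$. Then $\|F\|\le Cd\varepsilon$.

*Proof.* Each edge of $Z$, together with its two adjacent squares, forms an open $1\times2$ rectangle. Each square lies in four of these rectangles. Let $F_Q$ be the mean of $F$ on the square $Q$. Summing Nečas's inequality over the rectangles gives
$$\sum_Q\int_Q|F-F_Q|^2+\sum_{Q,Q'\text{ adjacent}}|F_Q-F_{Q'}|^2\le C\varepsilon^2.$$
By Lemma 4, a simple path of fewer than $8d$ steps joins $Q$ to $JQ$. Since $F_{JQ}=-F_Q$, Cauchy–Schwarz along this path gives $F_Q^2\le Cd\varepsilon^2$. Now sum over the $8d$ squares. ∎

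## 3. Proof of Theorem 3

**(a)** We may assume $s\ne t$. Let $a$ be the least degree of an essential preimage of a curve of slope $s$. In this proof an *edge* means a lift to $Z$ of an open core arc of slope $s$. A cylinder on which $e_s=1/n$ has $2n$ edges on each side.

We claim that $e_s$ jumps by at least $1/(2a)$ across some edge. The positive cylinders project bijectively to the essential cylinders of $Y$, respecting left and right. Those are cyclically ordered around the torus. So a positive cylinder has at most one positive neighbour on each side.

Suppose that all jumps are smaller than $1/(2a)$. Let $A$ be a cylinder with $e_s=1/a$, and let $A'$ be a neighbour. Then $e_s>1/(2a)$ on $A'$, so all neighbours of $A$ and of $A'$ are positive. Hence an entire side of $A$ is glued to an entire side of $A'$. Counting edges gives $e_s=1/a$ on $A'$. By Lemma 4, $e_s$ is then a nonzero constant, which is impossible because it is odd. This proves the claim.

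Take an edge with such a jump. Together with the vectors $\pm w_t/\iota(s,t)$ it spans two parallelograms of area 1, one in each adjacent cylinder. The function $e_t$ is constant along almost every segment in direction $w_t$. So for every real $\lambda$,
$$\|e_s-\lambda e_t\|^2\ge\frac18\cdot\frac12\Big(\frac1{2a}\Big)^2=\frac1{64a^2}\ge\frac{\rho_s}{64d}.$$
The last step uses $\rho_s=\sum n_i/n_i^2\le d/a^2$. Minimizing over $\lambda$ gives
$$\langle e_s,e_t\rangle^2\le\Big(1-\frac1{64d}\Big)\rho_s\rho_t,$$
and (2) gives the stated inequality.

For sharpness, define the pillow
$$X_n=\mathbb R^2/\{z\mapsto\pm z+\lambda:\ \lambda\in2n\mathbb Z\times2\mathbb Z\}.$$
The natural map $X_n\to X_1=S^2$ has degree $n$. Its critical points are $(j,0)$ and $(j,1)$ for $0<j<n$, and all are simple.

For $d\ge3$, precompose $X_d\to S^2$ with an orientation-preserving homeomorphism $S^2\to X_d$ taking $P$ to $\{(0,0),(0,1),(d-1,0),(d,1)\}$. The result is a NET map. It has a critical postcritical point, so it lies in $\mathcal T_d$.

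The horizontal curve has one preimage, which is essential, so $\rho_0=1/d$. The vertical curve has $d-1$ essential preimages of degree 1, so $\rho_\infty=d-1$. The horizontal preimage meets each of these twice and partitions $P$ differently from them. Hence $\iota(\mu(0),\mu(\infty))=1$, and the factor $1-1/d$ is attained.

**(b)** After changing the marking, the given complex structure has coordinate $x+\zeta y$, where $\zeta$ lies in a compact subset of the upper half-plane depending only on $\mathcal K$. Pull this structure back to $Y$. A nonzero holomorphic 1-form on $Y$ lifts to $H\,(dx+\zeta\,dy)$, where $H\in L^2(Z)$ is odd and holomorphic.

The square of this form descends to a quadratic differential $\psi$ spanning the cotangent space at the image point of $\sigma_f$. The coderivative of $\sigma_f$ is the pushforward $f_*$ [DH], and $f_*\psi$ is a constant multiple of $(dx+\zeta\,dy)^2$. Therefore
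$$\|D\sigma_f\|=\frac{\|f_*\psi\|_1}{\|\psi\|_1}=\frac{\big|\int_ZH^2\big|}{\int_Z|H|^2}.$$
Multiply $H$ by a constant so that $\|H\|=1$ and $\int_ZH^2\ge0$. Then $1-\|D\sigma_f\|=2\|\operatorname{Im}H\|^2$.

By the Cauchy–Riemann equations, the derivatives of $\operatorname{Re}H$ are combinations of those of $\operatorname{Im}H$ with constant coefficients bounded in terms of $\mathcal K$. Lemma 6 gives $\|\operatorname{Re}H\|\le C_{\mathcal K}\,d\,\|\operatorname{Im}H\|$, and (b) follows. ∎

## 4. The upper bounds

The first lemma says that fixed slopes cannot be numerous in two separated arcs.

**Lemma 7.** There is an integer $K$ with $1\le K\le Cd^3$ such that, in every marking and for every $k\in\mathbb Z$, at least one of the sets $[k,k+1]$ and $\overline{\mathbb Q}\setminus(k-1,k+2)$ contains at most $K$ fixed slopes.

*Proof.* Change the marking so that $k=0$. Suppose that $S_0\subset[0,1]$ and $S_1\subset\overline{\mathbb Q}\setminus(-1,2)$ each consist of $n$ fixed slopes. Put $\xi_s=(1,s)$ for $s\in S_0$ and $\xi_s=(1/s,1)$ for $s\in S_1$. Since $E_s$ is constant in direction $s$, we have $\operatorname{div}(E_s\xi_s)=0$. For $j=0,1$ let
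$$F_j=\frac1n\sum_{s\in S_j}E_s,\qquad\bar\xi_j=\frac1n\sum_{s\in S_j}\xi_s.$$
For $i,j\in\{0,1\}$ we then have
$$\bar\xi_j\cdot\nabla F_i=\operatorname{div}R_{ij},\qquad R_{ij}=F_i\,\bar\xi_j-\frac1n\sum_{s\in S_j}E_s\xi_s.$$
Each coordinate of $R_{ij}$ is a combination of at most $2n$ functions $E_s$. The coefficients have sum zero and absolute value at most $2/n$. So (4) gives $\|R_{ij}\|^2\le16d/n$.

Now $\bar\xi_0=(1,u)$ with $0\le u\le1$, and $\bar\xi_1=(v,1)$ with $-1\le v\le\frac12$. Their determinant is at least $\frac12$, so we can solve for $\partial_xF_i$ and $\partial_yF_i$ with bounded coefficients. Lemma 6 gives $\|F_i\|^2\le Cd^3/n$ for $i=0,1$. But $\langle F_0,F_1\rangle=1$, so $n\le Cd^3$. ∎

The second lemma confines the fixed slopes to a bounded range.

**Lemma 8.** Under the hypothesis of Theorem 1(a), and in every marking, the fixed slopes other than $\infty$ lie in at most two real intervals of total length at most $8d\kappa$.

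*Proof.* Let $\Gamma\subset Y$ be the graph formed by the $4d$ vertical unit edges. Its complementary components are the vertical cylinders.

For a finite fixed slope $s$, let $\theta_s$ be the closed form on $Y$ that lifts to $E_s(dy-s\,dx)$. By (3), its integral over a loop of class $2(b_1,b_2)$ is $2(b_2-sb_1)$. Since $|E_s|\le1$, its integral over a vertical segment is bounded in absolute value by the length of the segment.

*Case 1: $\mu(\infty)=\odot$.* All vertical cores are null-homotopic. The map $H_1(Y)\to H_1(Y,\Gamma)$ records intersection numbers with these cores, so it is zero. Hence $H_1(\Gamma)\to H_1(Y)$ is onto. Some simple cycle in $\Gamma$ therefore has class $2(b_1,b_2)$ with $b_1\ne0$. Its length is at most $4d$, so $|b_2-sb_1|\le2d$. This confines $s$ to an interval of length $4d$.

*Case 2: $\mu(\infty)\ne\odot$.* Write $\ell=(\ell_1,\ell_2)=w_{\mu(\infty)}$ and $\rho=\rho_\infty$. Consecutive essential vertical cylinders abut the same component of $\Gamma$, because the cores lying between them bound discs and do not separate them.

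So we can choose a loop, independent of $s$, that crosses each essential cylinder once from left to right along a horizontal edge, and otherwise follows simple paths in distinct components of $\Gamma$. Its class is $2b=2(b_1,b_2)$ with $\det(b,\ell)=1$. The part in $\Gamma$ contributes at most $4d$ in absolute value to the integral of $\theta_s$.

Identify an essential cylinder with its positive lift $A=(0,1)\times\mathbb R/2n\mathbb Z$. Let $I(y)$ be the integral of $\theta_s$ across it at height $y$. By Stokes' theorem, $|I(y)-I(y')|\le2|y-y'|$. So every $I(y)$ is within $2n$ of the mean value
$$-\frac s{2n}\int_AE_s\,dx\,dy=-\frac s2\int_AE_se_\infty\,dx\,dy.$$
The circumferences $2n$ add up to at most $4d$. The mean values add up to $-2s\langle E_s,e_\infty\rangle$, and (2) gives $\langle E_s,e_\infty\rangle=\rho(\ell_2-s\ell_1)$. Integrating $\theta_s$ around the loop and dividing by 2, we obtain
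$$|b_2-sb_1+\rho s(\ell_2-s\ell_1)|\le4d.\tag{5}$$

If $\ell_1\ne0$, the polynomial in (5) is quadratic, with leading coefficient of modulus at least $1/d$. Then $s$ is within $2d$ of the real part of one of its two roots.

If $\ell_1=0$, then $\infty$ is fixed, $\ell=(0,1)$ and $b_1=1$. Now (5) reads $|b_2+(\rho-1)s|\le4d$. This confines $s$ to an interval of length $8d/|1-\rho|\le8d\kappa$. ∎

**Proof of Theorem 1(a).** Let $S$ be a finite set of fixed slopes with $|S|>2K$.

A *Farey arc* is an image of $[0,\infty]$ under $\mathrm{SL}_2(\mathbb Z)$. Each Farey arc splits at its mediant into two Farey arcs, and an infinite sequence of successive halves shrinks to a point. Start from one of $[0,\infty]$ and $[-\infty,0]$ that contains more than $K$ points of $S$. Repeated halving leads to a Farey arc containing more than $K$ and at most $2K$ points of $S$. Change the marking so that this arc is $[-\infty,0]$.

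By Lemma 7, each $[k,k+1]$ with $k\ge1$ contains at most $K$ fixed slopes. By Lemma 8, at most $8d\kappa+4$ of these intervals are needed to cover $S\cap[1,\infty)$.

The change of marking $s\mapsto-1/s$ sends our arc to $[0,\infty]$ and sends $(0,1]$ to $(-\infty,-1]$. The same argument with $k\le-2$ bounds $S\cap(0,1]$. Therefore
$$|S|\le2K+2K(8d\kappa+4)\le Cd^4\kappa.$$
Finally, every multiplier has denominator at most $g(d)$, so $\kappa\le g(d)$. ∎

**Proof of the upper bound in Theorem 1(b).** Change the marking so that the fixed slope of multiplier 1 is $\infty$. By (1), for some $L\le g(d)$ the stabilizer contains an element that acts as $s\mapsto s+2L$ and preserves $\operatorname{Fix}(f)$.

If $[k,k+1]$ contains a fixed slope, then infinitely many fixed slopes lie outside $(k-1,k+2)$. By Lemma 7, $[k,k+1]$ contains at most $K$ fixed slopes. Hence there are at most $2LK+1\le Cd^3g(d)$ orbits. ∎

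## 5. Maps with many equators

We glue pillows along slits. This is related to the blow-up surgery of Pilgrim and Tan [PT] and to the flaps of Bonk, Hlushchanka and Iseli [BHI].

Let $\alpha,\beta\subset S^2$ be the images of $[0,1]\times\{0\}$ and $[0,1]\times\{1\}$. Let $\delta$ be the curve $y=\frac12$. For $k\in\mathbb Z$, let $\gamma_k$ be the image of the line $x-ky=\frac12$. It has slope $1/k$ and crosses each of $\alpha$ and $\beta$ once.

The shear $h(x,y)=(x+y,y)$ fixes $\alpha$ pointwise, preserves $\beta$, and sends $\gamma_k$ to $\gamma_{k+1}$. Its square is a Dehn twist about $\delta$.

### Chains of pillows

Take a list of pillows $X_{k_1},\dots,X_{k_r}$ as in Section 3, each with its map to $S^2$. Join each pillow to the next by slitting both along the same edge and gluing the banks crosswise, compatibly with the maps. Use the top edge $[0,1]\times\{1\}$ and the bottom edge $[0,1]\times\{0\}$ alternately.

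The result is a sphere $X$ and a branched covering $\Phi:X\to S^2$ of degree $\sum k_i$, branched only over $P$. Local degrees add at the ends of the slits. The set $\Phi^{-1}(\delta)$ consists of one curve of degree $k_i$ in each pillow.

**Lemma 9.** $\Phi^{-1}(\gamma_k)$ is connected if and only if $k$ is coprime to every $k_i$.

*Proof.* The lifts of $\gamma_k$ to $\mathbb R^2$ are the lines $x-ky\in\pm\frac12+2\mathbb Z$. The map $z\mapsto-z$ exchanges the two families. The translations defining $X_n$ change $x-ky$ by the elements of $2n\mathbb Z+2k\mathbb Z$. So the preimage of $\gamma_k$ in $X_n$ has $\gcd(k,n)$ components.

Each slit is crossed exactly once, so each gluing merges two components into one. The total number of components is $1+\sum(\gcd(k,k_i)-1)$. ∎

**Proposition 10.** Let $n_1,\dots,n_m$ be positive integers with $m\ge2$, $n_1,n_m\ge3$, $\sum n_i\le d$ and $\rho=\sum1/n_i<1$. Let $L=\operatorname{lcm}(n_i)$. Then some $f\in\mathcal T_d$ is equivalent to a hyperbolic rational map and has at least
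$$\frac{\varphi(L)}{L}\cdot\frac1{1-\rho}$$
equators, where $\varphi$ is Euler's function.

*Proof.* Form the chain consisting of $d-\sum n_i$ copies of $X_1$ followed by $X_{n_1},\dots,X_{n_m}$. Arrange that $X_{n_1}$ is joined to $X_{n_2}$ along the top.

Let $\alpha'$ be the edge $[1,2]\times\{0\}$ of $X_{n_1}$. Let $\beta'$ be the horizontal edge over $[1,2]$ on the unslit side of $X_{n_m}$. Choose an orientation-preserving homeomorphism $\psi:S^2\to X$ with
$$\psi(\alpha)=\alpha',\qquad\psi(\beta)=\beta',\qquad\Phi\circ\psi|_\alpha=\mathrm{id},\tag{6}$$
and put $f=\Phi\circ\psi$. Steps 1–3 hold for every such $\psi$.

*Step 1: the postcritical set.* We have $f(P)\subset P$. Since $n_1\ge3$, every point of $P$ is a critical value. Since $n_1,n_m\ge3$, every point of $P$ is also a critical point. So the postcritical set is $P$, and every cycle in it contains a critical point. Hence $f\in\mathcal T_d$, and any rational map equivalent to $f$ is hyperbolic.

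*Step 2: $f$ is equivalent to a rational map.* The preimages of $\delta$ in $X_{n_1},\dots,X_{n_m}$ separate $\alpha'$ from $\beta'$. The other preimages have both arcs on one side. So the slope 0 is fixed, with multiplier $\rho<1$.

For the other slopes we count intersections with an invariant arc, as in [PT]. Let $\gamma$ be a straight curve of fixed slope $t\ne0$, and put $i=\iota(t,0)>0$. Since $f|_\alpha=\mathrm{id}$, the set $f^{-1}(\gamma)$ meets $\alpha$ in exactly $i$ points. Each essential component meets $\alpha$ in at least $i$ points, so there is only one essential component.

That component meets each of the $m$ essential preimages of $\delta$ in at least $2i$ points, while $|\gamma\cap\delta|=2i$. Its degree is therefore at least $m$, and $\rho_t\le1/m<1$. Thurston's theorem now applies.

*Step 3: the slopes $1/k$.* Let $\gcd(k,L)=1$. By Lemma 9, $f^{-1}(\gamma_k)$ is a single curve. It crosses each of $\alpha$ and $\beta$ exactly once, because $f$ maps each of these arcs homeomorphically onto one of them. It is therefore essential, and isotopic to $\gamma_{\nu(k)}$ for a unique integer $\nu(k)$. Applying (1) to the twist $h^2$ gives
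$$\nu(k+2L)=\nu(k)+2L\rho.\tag{7}$$

If $\nu(k)=k$, then $\gamma_k$ is an equator. To check the orientation, take an endpoint $z$ of $\alpha$. Since $f(z)=z$, the side of $f^{-1}(\gamma_k)$ containing $z$ maps onto the side of $\gamma_k$ containing $z$. An isotopy rel $P$ matches the same two sides, so the orientations agree.

*Step 4: choosing the twist.* Let $a=2L(1-\rho)$, a positive integer. By (7), replacing $k$ by $k+2L$ decreases $\nu(k)-k$ by $a$. There are $2\varphi(L)$ residue classes modulo $2L$ that are coprime to $L$. Each contains exactly one $k$ with $0\le\nu(k)-k<a$.

By pigeonhole, there is an integer $j$ such that $\nu(k)-k=j$ for at least $2\varphi(L)/a$ values of $k$. Replace $\psi$ by $\psi\circ h^j$. This preserves (6) and replaces $\nu$ by $\nu-j$. The new map has at least $2\varphi(L)/a$ equators, as required. ∎

The list $(3,2,7,43)$ has sum 55, with $L=1806$ and $1-\rho=1/1806$. It gives the $\varphi(1806)=504$ equators mentioned in the introduction.

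**Proof of the lower bound in Theorem 1(b).** Let $p_1,\dots,p_r$ be the longest initial list of primes with sum at most $d-2$, and put $L=\prod p_i$. By the prime number theorem, $\log L\sim\sqrt{d\log d}$.

Form the chain $X_1,X_1,X_{p_1},\dots,X_{p_r}$, followed by enough copies of $X_1$ to reach degree $d$. The second pillow is slit along both horizontal edges. It becomes a cylinder $A$ whose interior maps homeomorphically onto $S^2\setminus(\alpha\cup\beta)$. The complement of $A$ consists of two discs.

Thicken $\alpha$ and $\beta$ to thin lenses with the same endpoints. Choose $\psi:S^2\to X$ taking the lenses to these two discs, so that outside the lenses $f=\Phi\circ\psi$ simply closes each lens back up to its arc. Every point of $P$ is then fixed and critical, so $f\in\mathcal T_d$. The slope 0 is fixed with multiplier 1.

For every $k$, one component of $f^{-1}(\gamma_k)$ follows $\gamma_k$ outside the lenses and crosses each lens once. So every slope $1/k$ is fixed.

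An element of $G_f$ that stabilizes the slope 0 acts by $k\mapsto k+j$ for some integer $j$. Since it lifts, it preserves the number of components of preimages. By Lemma 9, translation by $j$ preserves the set of integers coprime to $L$.

If some $p_i$ did not divide $j$, we could choose $k$ coprime to $L$ with $k\equiv-j\pmod{p_i}$, a contradiction. So $L$ divides $j$, and there are at least $L=g(d)^{1-o(1)}$ orbits. ∎

## 6. Unit fractions and the proof of Theorem 2

The next lemma removes large primes from a denominator by subtracting suitable unit fractions. This is a standard device for Egyptian fractions; see for example [Cr]. We iterate it to keep the sum of the denominators small.

**Lemma 11.** For all large $d$,
$$\log\Delta(d)\ge\frac43\cdot\frac{\sqrt{d/\log d}}{\log\log d}.$$

*Proof.* Define the *cost* of a sum $\sum1/n_j$ to be $\sum n_j$. Repetitions and the empty sum are allowed. Put
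$$y_4=\frac{4\sqrt{d/\log d}}{\log\log d},\qquad y_{i-1}=4\log y_i\quad(i=4,3,2).$$
Let $\mathcal P_i$ be the set of primes in $(y_i/2,y_i]$. For large $d$, the prime number theorem gives
$$\prod_{p\in\mathcal P_i}p\ge e^{y_i/3},\qquad\sum_{p\in\mathcal P_i}\frac1p\le\frac18,\qquad1+\sum_{p\in\mathcal P_i}p\le\frac{y_i^2}{\log y_i}.$$
Let $Q_0$ be the power of 2 in $[2y_1,4y_1)$, and put $B_0=Q_0^2$. For $1\le i\le4$ put
$$Q_i=Q_{i-1}\prod_{p\in\mathcal P_i}p,\qquad B_i=B_{i-1}\frac{y_i^2}{\log y_i}.$$
Then $Q_{i-1}\ge2y_i$ for $1\le i\le4$. For $i\ge2$ this holds because $e^{y_{i-1}/3}=y_i^{4/3}$.

*Claim.* Every $x\in Q_i^{-1}\mathbb Z\cap[i/8,1]$ is a sum of unit fractions of cost at most $B_i$.

For $i=0$, use copies of $1/Q_0$. For $i\ge1$, partial fractions give integers $a_p$, for $p\in\mathcal P_i$, such that $Q_{i-1}x-\sum a_p/p\in\mathbb Z$. Only the residue of $a_p$ modulo $p$ matters. Since $Q_{i-1}\ge2p$, we may arrange that $x_p=a_p/Q_{i-1}$ lies in $[\frac12,1]$. Then
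$$x=x'+\sum_{p\in\mathcal P_i}\frac{x_p}{p},$$
where $x'$ and all the $x_p$ lie in $Q_{i-1}^{-1}\mathbb Z\cap[(i-1)/8,1]$. Represent these numbers by induction. Dividing a sum by $p$ multiplies its cost by $p$, so the total cost is at most $B_{i-1}(1+\sum p)\le B_i$. This proves the claim.

Using $\log y_i=y_{i-1}/4$ for $i\ge2$, we find
$$B_4\le2^{10}y_1^3\,y_2\,y_3\,y_4^2=O\!\Big(\frac{d\,(\log\log\log d)^3}{\log\log d}\Big).$$
So $B_4\le d$ for large $d$. Applying the claim to $x=1-1/Q_4$ gives $\Delta(d)\ge Q_4\ge e^{y_4/3}$. ∎

**Proof of Theorem 2.** Equators have fixed slopes, so $M(d)\le N(d)$. For a rational map every fixed slope has multiplier less than 1, so $\kappa\le\Delta(d)$. Theorem 1(a) gives $N(d)\le Cd^4\Delta(d)$.

Let $d\ge10$, and let $n_1,\dots,n_m$ attain $\Delta(d)$. The list $(3,3,4)$ shows that $\Delta(d)\ge12$. A sum of at most two unit fractions that is less than 1 is at most $5/6$, so $m\ge3$. No $n_i$ equals 1, and at most one equals 2. We can therefore order the list so that $n_1,n_m\ge3$.

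All prime factors of $L=\operatorname{lcm}(n_i)$ are at most $d$. Mertens' theorem gives
$$\frac{\varphi(L)}L\ge\prod_{p\le d}\Big(1-\frac1p\Big)\ge\frac c{\log d}.$$
Proposition 10 now gives $M(d)\ge c\,\Delta(d)/\log d$. The remaining bounds follow from Lemma 11, the inequality $\Delta(d)\le g(d)$, and Landau's theorem. ∎
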